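\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Cset}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\xhat}{\widehat{x}}
\newcommand{\zhat}{\widehat{z}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{\bf Sub-Gaussian Sketches of Convex Programs:\\
A Short Proof from First Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A constrained least-squares problem can be made smaller by multiplying
its data by a random matrix. Pilanci and Wainwright proved that, for a
sub-Gaussian matrix, the smaller problem has a nearly optimal solution
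once the number of rows is proportional to the squared Gaussian width
of a tangent cone. The proofs known to us all rest on Talagrand's
majorizing measure theorem. We give a complete proof that needs only
the inequalities of Jensen, Cauchy--Schwarz and Markov, together with
the formula for translating a Gaussian vector. Its main step compares
a sub-Gaussian process with the Gaussian width by showing that one
penalized exponential moment is at most a constant times its own
square root. No nets, partitions or sums over scales are constructed.
The argument also replaces the factor $\delta^{-2}$ in the sketch size
by $\delta^{-1}$.
\end{abstract}

\section{Introduction}

Many problems in statistics and signal processing ask for the minimum
of a least-squares cost over a convex set. When there are too many
observations to store or process, one can keep a small number of random
linear combinations of them, called a sketch, and solve the problem
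that these define. The main theorem of Pilanci and
Wainwright~\cite[Theorem~1]{PW} says how many sub-Gaussian combinations
are enough. Their number need only be proportional to the squared
Gaussian width of the tangent cone at the optimum, transformed by the
data matrix. In this paper, we prove that theorem from first principles.

The original proof reduces the theorem to bounds on a quadratic process
and a bilinear process. It obtains them by polarization and repeated
use of a theorem of Mendelson, Pajor and Tomczak-Jaegermann~\cite{MPT}.
The shortest route that we know in the literature uses instead the
matrix deviation inequality of Liaw, Mehrabian, Plan and
Vershynin~\cite{LMPV}, which builds on work of Schechtman~\cite{Sch};
see Jeong et al.~\cite{JLPY} for a refinement and the application to
sketching. That route has four stages: a deterministic reduction, an
estimate on increments, the generic chaining tail bound, and Talagrand's
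majorizing measure theorem~\cite{Tal87}. Most of the difficulty lies in
the last two, which together compare a sub-Gaussian process with a
Gaussian one.

This comparison has recently received shorter proofs. Liu~\cite{Liu}
reduces it by tensorization to the theorems of Dudley and Fernique on
stationary processes; see also van Handel~\cite{vH25}. Zadik~\cite{Zad}
proves the majorizing measure theorem from an area identity for the
Gaussian width, the I-MMSE formula, and Liu's minimax duality for a
rate-distortion integral. A closely related area identity is due to
Pathak and Zhivotovskiy~\cite{PZ}. Song and Talagrand~\cite{ST} give a
very short proof of the convex-order form of the comparison, but they
take Talagrand's theorem as an input.

Our main contribution is to replace both generic chaining and the
majorizing measure theorem by a single inequality of the form
$M\le\sqrt{\kappa M}$. Its proof takes less than a page, and yields the
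tail bound at the same time as the bound in mean. It borrows the
penalized width that underlies the area identities of~\cite{Zad,PZ},
which are the closest earlier work, but needs none of the subsequent
steps of~\cite{Zad}. We also shorten the first two stages. The
deterministic reduction leads to one process rather than two, and the
increment estimate of~\cite{LMPV} is read off from a $2\times2$ matrix.

Section~\ref{SecMain} sets up the problem and states the theorem, and
Section~\ref{SecInst} records a few consequences. The entire proof is
in Section~\ref{SecProof}. Section~\ref{SecDisc} comments on the method
and its limits.

\section{Statement of the main result}
\label{SecMain}

We first fix the notation, which follows~\cite{PW}. Throughout,
$\|\cdot\|$ is the Euclidean norm, and $g\sim N(0,I_n)$ is independent
of all other random variables.

\subsection{Problem formulation}

Let $A\in\R^{n\times d}$ and $y\in\R^n$, and let $\Cset\subseteq\R^d$ be
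convex. Put $f(x)=\|Ax-y\|^2$. Given a matrix $S\in\R^{m\times n}$, the
original and sketched programs are
\begin{equation}
\label{EqnPrograms}
x^*\in\arg\min_{x\in\Cset}f(x)
\qquad\text{and}\qquad
\xhat\in\arg\min_{x\in\Cset}\|S(Ax-y)\|^2 .
\end{equation}
A sketched solution $\xhat$ is called \emph{$\delta$-optimal} if
$f(\xhat)\le(1+\delta)^2f(x^*)$. The tangent cone $\K$ is the closure of
the convex cone $\{t(x-x^*): t\ge0,\ x\in\Cset\}$. The size of its image
under $A$ is measured by the Gaussian width
\[
\W(A\K)=\E\sup_{z\in A\K,\ \|z\|=1}|\ip{g}{z}|,
\]
taken to be zero if $A\K=\{0\}$.

\subsection{Guarantee for sub-Gaussian sketches}

We call $S$ a \emph{$\sigma$-sub-Gaussian sketch} if its rows
$s_1,\dots,s_m$ are independent and satisfy
\begin{equation}
\label{EqnRows}
\E[s_is_i^T]=I_n
\qquad\text{and}\qquad
\Prob\big[|\ip{s_i}{u}|\ge t\big]\le2e^{-t^2/(2\sigma^2)}
\quad\text{for all $\|u\|=1$ and $t\ge0$.}
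\end{equation}
This covers the ensembles of~\cite{PW}.\footnote{There, independence and
the covariance condition are stated in Proposition~1, on which the proof
rests. The tail condition displayed there has an extra factor $n$ in the
exponent, and so implies ours.} We do not need the rows to be centered
or identically distributed.

\begin{theorem}
\label{ThmMain}
There are universal constants $c_0,c_1>0$ with the following property.
Let $\delta\in(0,1)$, and let $S$ be a $\sigma$-sub-Gaussian sketch with
\begin{equation}
\label{EqnSize}
m\ge\frac{c_0\,\sigma^4}{\delta}\,\W^2(A\K).
\end{equation}
Then, with probability at least $1-7\exp(-c_1m\delta/\sigma^4)$, every
sketched solution $\xhat$ is $\delta$-optimal.
\end{theorem}

Theorem~1 of~\cite{PW} has $\delta^2$ in place of $\delta$, both in the
sketch size and in the exponent. It absorbs $\sigma$ into the constants,
and its proof displays the same power $\sigma^4$. Since
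$\delta^2<\delta$, Theorem~\ref{ThmMain} contains that result in full.
The better dependence on $\delta$ is a by-product of the proof; for
unconstrained problems, a rate of $1/\delta$ goes back to
Sarl\'os~\cite{Sar}.

\section{Some consequences}
\label{SecInst}

Nothing in this section is used in the proof of Theorem~\ref{ThmMain}.

\subsection{Least squares with and without constraints}

If $\Cset=\R^d$, then $\W(A\K)$ is the expected length of the projection
of $g$ onto the range of $A$. It is therefore at most
$\sqrt{\operatorname{rank}(A)}$, which gives the following.

\begin{corollary}
For unconstrained least squares, the conclusion of
Theorem~\ref{ThmMain} holds whenever
$m\ge c_0\sigma^4\operatorname{rank}(A)/\delta$.
\end{corollary}

The width estimates of~\cite[Section~3]{PW} for $\ell_1$, simplex,
nuclear norm and group constraints can be inserted
into~\eqref{EqnSize} in the same way.

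\subsection{Uniform preservation of norms}

Our tools also prove the matrix deviation inequality of~\cite{LMPV}.

\begin{corollary}
Let $S$ be a $\sigma$-sub-Gaussian sketch, and let $T$ be a nonempty
subset of the ball of radius $\rho>0$ about the origin. For each $t>0$,
with probability at least $1-14e^{-t^2}$,
\[
\sup_{v\in T}\big|\|Sv\|-\sqrt m\,\|v\|\big|
\le240\,\sigma^2\Big(5\,\E\sup_{v\in T}|\ip{g}{v}|+\rho t\Big).
\]
\end{corollary}

\begin{proof}
Let $X$ be the process in Lemma~\ref{LemInc} below. Apply
Proposition~\ref{PropComp} to $X$ and to $-X$ on $T\cup\{0\}$, with
$a=0$ and $\lambda=t/(2\rho)$, and use Markov's inequality.
\end{proof}

\section{Proof of the main result}
\label{SecProof}

The proof has a deterministic part and a probabilistic part. The first
shows that a bad sketched solution forces a large increment of a certain
function on a small set. The second shows that such an increment is
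unlikely.

\subsection{Main argument}

Let $r=Ax^*-y$. Multiplying $A$ and $y$ by the same positive number
changes neither the solutions nor the cone $A\K$, so we may assume that
$\|r\|\in\{0,1\}$. Define
\[
B=\frac{S}{\sqrt m},\qquad
h(v)=\|v\|-\|Bv\|,\qquad
\V=\big\{r+z:\ z\in A\K,\ \|z\|^2\le3\delta\big\}.
\]
The first lemma is an instance of the standard device of localizing by
convexity.

\begin{lemma}
\label{LemDet}
For any matrix $S$, if some sketched solution is not $\delta$-optimal,
then $h(v)-h(r)\ge\delta$ for some $v\in\V$.
\end{lemma}

\begin{proof}
For such a solution $\xhat$, the vector $\zhat=A(\xhat-x^*)\in A\K$
satisfies
\[
\|r+\zhat\|>(1+\delta)\|r\|
\qquad\text{and}\qquad
\|B(r+\zhat)\|\le\|Br\|.
\]
Choose $t>0$ so that $v=r+t\zhat$ has norm $\|r\|+\delta$. If $\|r\|=1$,
we can take $t<1$, and convexity gives $\|Bv\|\le\|Br\|$. If $r=0$, then
$\zhat\ne0$ and $B\zhat=0$, so the same inequality holds. In both cases,
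$h(v)-h(r)\ge\delta$. Finally, first-order optimality of $x^*$ gives
$\ip{r}{\zhat}\ge0$. Hence
$\|t\zhat\|^2\le\|v\|^2-\|r\|^2\le3\delta$, and so $v\in\V$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}}

We need two probabilistic facts, both proved in full below. The first
controls a single increment of $h$. Up to constants, its statement is
Theorem~1.3 of~\cite{LMPV}.

\begin{lemma}[Increments]
\label{LemInc}
For a $\sigma$-sub-Gaussian sketch, the process
$X_v=\sqrt m\,h(v)/(60\sigma^2)$ satisfies
\[
\E\,e^{\lambda(X_u-X_v)}\le7\,e^{\lambda^2\|u-v\|^2/2}
\qquad\text{for all $u,v\in\R^n$ and $\lambda>0$.}
\]
\end{lemma}

The second passes from single increments to their supremum. It is
Talagrand's comparison theorem~\cite{Tal87} in exponential form, and its
proof is the main point of this paper. Write
$w(T)=\E\sup_{v\in T}\ip{g}{v}$.

\begin{proposition}[Comparison]
\label{PropComp}
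Let $T\subset\R^n$ lie within distance $\rho$ of a point $a\in T$. Let
$(X_v)_{v\in T}$ be a process with continuous paths such that, for some
$\kappa\ge1$,
\begin{equation}
\label{EqnHyp}
\E\,e^{\lambda(X_u-X_v)}\le\kappa\,e^{\lambda^2\|u-v\|^2/2}
\qquad\text{for all $u,v\in T$ and $\lambda>0$.}
\end{equation}
Then, for every $\lambda>0$,
\begin{equation}
\label{EqnComp}
\E\exp\Big(\lambda\sup_{v\in T}(X_v-X_a)\Big)
\le\kappa\exp\big(20\lambda\,w(T)+4\lambda^2\rho^2\big).
\end{equation}
\end{proposition}

Let us first deduce the theorem. Put
$\tau=\sqrt m\,\delta/(60\sigma^2)$. By Lemma~\ref{LemDet}, all sketched
solutions are $\delta$-optimal unless $\sup_{v\in\V}(X_v-X_r)\ge\tau$.
Since $\E\ip{g}{r}=0$, we have $w(\V)\le\sqrt{3\delta}\,\W(A\K)$. Thus
condition~\eqref{EqnSize}, with $c_0=3\cdot2400^2$, gives
$20\,w(\V)\le\tau/2$. Apply Proposition~\ref{PropComp} with $T=\V$,
$a=r$, $\rho^2=3\delta$, $\kappa=7$ and $\lambda=\tau/(48\delta)$. By
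Markov's inequality,
\[
\Prob\Big[\sup_{v\in\V}(X_v-X_r)\ge\tau\Big]
\le7\exp\Big(-\frac{\lambda\tau}{2}+12\lambda^2\delta\Big)
=7\exp\Big(-\frac{\tau^2}{192\,\delta}\Big).
\]
This is the claim, with $c_1=1/(192\cdot60^2)$. \qed

\subsubsection{Proof of Lemma~\ref{LemInc}}

Fix $u\ne v$, and let $(e_j)$ be an orthonormal basis of their span $L$.
Let $Q$ be the symmetric matrix, of size at most $2\times2$, with
entries $Q_{jk}=\ip{Be_j}{Be_k}-\ip{e_j}{e_k}$. Write $q$ for its
operator norm, and put $\psi(t)=\min\{t,t^2\}$. We bound
$D=h(u)-h(v)$ in terms of $q$, and then bound $q$.

For $z,z'\in L$, we have
$|\ip{Bz}{Bz'}-\ip{z}{z'}|\le q\|z\|\|z'\|$. Taking $z'=z$ shows that
$\|Bz\|\le\sqrt{1+q}\,\|z\|$ and $|h(z)|\le q\|z\|$. The triangle
inequality now gives $|D|\le(1+\sqrt{1+q})\|u-v\|$, while the identity
\[
(\|u\|+\|v\|)\,D
=\big[\ip{u-v}{u+v}-\ip{B(u-v)}{B(u+v)}\big]
-\big(h(u)+h(v)\big)\big(\|Bu\|-\|Bv\|\big)
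\]
gives $|D|\le q\,(1+\sqrt{1+q})\|u-v\|$. Use the first bound when
$q\ge1$ and the second when $q<1$. Since $(1+\sqrt2)^2<6$, we obtain
\begin{equation}
\label{EqnLip}
D^2\le6\,\psi(q)\,\|u-v\|^2 .
\end{equation}

The bound on $q$ is the usual Bernstein calculation. Put $b=6\sigma^2$.
By~\eqref{EqnRows},
\[
\E\,e^{\ip{s_i}{e_j}^2/b}\le1+\int_1^\infty2x^{-3}\,dx=2 .
\]
In particular, $e^{1/b}\le2$ by Jensen's inequality, so $b\ge1$. Fix
$j,k$ and set $\xi_i=\ip{s_i}{e_j}\ip{s_i}{e_k}/b$. Then
$Q_{jk}=\frac bm\sum_i(\xi_i-\E\xi_i)$, and $\E e^{|\xi_i|}\le2$ by
Cauchy--Schwarz. For $|\theta|\le1$, the power series gives
$e^{\theta x}\le1+\theta x+\theta^2(e^{|x|}-1)$, and hence
$\E e^{\theta(\xi_i-\E\xi_i)}\le e^{\theta^2}$. Independence and
Markov's inequality, with $\theta=\pm\frac12\min\{t,1\}$, yield
$\Prob[|Q_{jk}|\ge bt]\le2e^{-m\psi(t)/4}$. The matrix $Q$ has at most
three distinct entries, and $q\le2\max_{j,k}|Q_{jk}|$. Therefore
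\[
\Prob[q\ge t]\le6\,e^{-m\psi(t/(2b))/4}\le6\,e^{-m\psi(t)/(16b^2)}
\qquad\text{for all $t\ge0$.}
\]
As $\psi$ is an increasing bijection of $[0,\infty)$, the variable
$Y=m\psi(q)/(16b^2)$ satisfies $\Prob[Y\ge t]\le6e^{-t}$. It follows
that $\E e^{Y/2}\le1+\int_1^\infty6x^{-2}\,dx=7$. By~\eqref{EqnLip}, we
have $(X_u-X_v)^2=mD^2/(10b)^2\le Y\|u-v\|^2$, and so
\[
\lambda(X_u-X_v)\le\tfrac12Y+\tfrac12\lambda^2\|u-v\|^2 .
\]
Exponentiating and taking expectations proves the lemma. \qed

\subsubsection{Proof of Proposition~\ref{PropComp}}

By continuity of the paths and monotone convergence, we may assume that
$T$ is finite. We write $\E_g$ and $\E_X$ for expectation over $g$ and
over the process. For $\lambda>0$ and arbitrary points $a,v\in T$,
define
\begin{align*}
F_\lambda(v)&=\E_g\max_{u\in T}
 \Big\{\ip{g}{u-v}-\frac\lambda2\|u-v\|^2\Big\},\\
U_\lambda(a)&=\max_{v\in T}
 \Big\{\lambda(X_v-X_a)-4\lambda^2\|v-a\|^2-20\lambda F_\lambda(v)\Big\},
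\end{align*}
and let
\[
M=\sup_{\lambda>0,\ a\in T}\E_X\,e^{U_\lambda(a)} .
\]
Taking $u=v$, or dropping the penalty, shows that
$0\le F_\lambda(v)\le w(T)$. By the upper bound, the
claim~\eqref{EqnComp} will follow from $M\le\kappa$. By the lower bound
and~\eqref{EqnHyp}, replacing the maximum of exponentials by their sum
gives $M\le\kappa|T|<\infty$. It is therefore enough to prove that
\begin{equation}
\label{EqnSelf}
M\le\sqrt{\kappa M}.
\end{equation}

\paragraph{Random rounding.}
Fix $\lambda>0$ and $a\in T$. For $v\in T$, let $\pi_v=\pi_v(g)$ be the
point of $T$ nearest to $v+g/(2\lambda)$, with ties broken by a fixed
ordering of $T$. We need two properties of this random point.

First, completing the square shows that $\pi_v$ attains the maximum in
the definition of $F_{2\lambda}(v)$. Using it as a candidate in
$F_\lambda(v)$ gives
\begin{equation}
\label{EqnError}
F_{2\lambda}(v)+\frac\lambda2\,\E_g\|\pi_v-v\|^2\le F_\lambda(v).
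\end{equation}
Second, we have $\pi_a(g+\mu)=\pi_v(g)$ for $\mu=2\lambda(v-a)$. For any
function $H:T\to\R$, translating $g$ and applying Jensen's inequality
gives
\begin{equation}
\label{EqnShift}
\log\E_g\,e^{H(\pi_a)}
=\log\E_g\,e^{H(\pi_v)-\ip{g}{\mu}-\|\mu\|^2/2}
\ge\E_gH(\pi_v)-2\lambda^2\|v-a\|^2 .
\end{equation}

\paragraph{Doubling the parameter.}
Consider the function
\[
H(u)=\tfrac12U_{2\lambda}(u)+\lambda(X_u-X_a)-\lambda^2\|u-a\|^2,
\]
which depends on $X$ but not on $g$. For each fixed $u\in T$,
Cauchy--Schwarz and~\eqref{EqnHyp} give
\begin{equation}
\label{EqnCS}
\E_X\,e^{H(u)}
\le\Big(\E_X\,e^{U_{2\lambda}(u)}\Big)^{1/2}
\Big(\E_X\,e^{2\lambda(X_u-X_a)-2\lambda^2\|u-a\|^2}\Big)^{1/2}
\le\sqrt{\kappa M}.
\end{equation}
Now fix a realization of $X$ and a point $v\in T$. Use $v$ as a
candidate in $U_{2\lambda}(u)$, together with the bound
$\|u-a\|^2\le2\|u-v\|^2+2\|v-a\|^2$. The terms in $X_u$ cancel, leaving
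\[
H(u)\ge\lambda(X_v-X_a)-2\lambda^2\|v-a\|^2
-20\lambda\Big(F_{2\lambda}(v)+\frac\lambda2\|u-v\|^2\Big)
\qquad\text{for all $u\in T$.}
\]
Put $u=\pi_v$ and average over $g$. By~\eqref{EqnError}
and~\eqref{EqnShift},
\[
\log\E_g\,e^{H(\pi_a)}
\ge\lambda(X_v-X_a)-4\lambda^2\|v-a\|^2-20\lambda F_\lambda(v).
\]
The left side does not depend on $v$, so maximizing over $v$ yields
$e^{U_\lambda(a)}\le\E_g\,e^{H(\pi_a)}$. Since $\pi_a$ depends only on
$g$, Fubini's theorem and~\eqref{EqnCS} give
\[
\E_X\,e^{U_\lambda(a)}\le\E_g\,\E_X\,e^{H(\pi_a)}\le\sqrt{\kappa M}.
\]
Taking the supremum over $\lambda$ and $a$ proves~\eqref{EqnSelf}. \qed

\section{Discussion}
\label{SecDisc}

We have derived the sub-Gaussian sketching guarantee of~\cite{PW} from a
convexity argument, a Bernstein bound for a $2\times2$ matrix, and the
inequality~\eqref{EqnSelf}. Iterating the proof of~\eqref{EqnSelf} would
produce a random walk on $T$ that adds Gaussian noise, rounds to the
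nearest point, and halves the noise level. This walk does the work of
the successive approximations in a chaining argument. Because $M$ is a
supremum over all scales and starting points, only one step of the walk
has to be examined.

The ingredients of that step have precedents. The function $F_\lambda$
is taken from Zadik~\cite{Zad}, and~\eqref{EqnError} is a
finite-difference form of the area identities in~\cite{Zad,PZ}. Paying
for an approximation error by the change in a penalized functional is
also the idea of van Handel's interpolation method~\cite{vH18}. The
translation in~\eqref{EqnShift} is familiar from the proof of the dual
Sudakov inequality~\cite[Section~3.3]{LT} and from PAC-Bayesian
analysis, which Audibert and Bousquet~\cite{AB} combined with chaining.
To our knowledge, the quantity $M$ and the inequality~\eqref{EqnSelf}
are new.

We have not tried to optimize the numerical constants. The factor
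$\sigma^4$ matches~\cite{PW}; finer increment estimates give a better
dependence on $\sigma$~\cite{JLPY}. Finally, Theorem~2 of~\cite{PW} is a
separate result for randomized orthonormal systems, stated in terms of
different widths. The rows of those sketches are dependent, and we do
not treat them here.

\end{document}
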